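# A short proof of Florek's theorem on Hamiltonian cycles in cubic plane graphs with one large face

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florek proved that a cubic 3-connected plane graph is Hamiltonian if it has a face, of any size, whose neighbouring faces have at most five edges, while all remaining faces have at most six. His full theorem also imposes a condition along that face, with two exceptional graphs. We give a short, self-contained proof of the full theorem. It uses no computer and no catalogue of drawn configurations.

## 1. Introduction

Let $G$ be a simple plane triangulation with at least four vertices, and let $g$ be a vertex of its outer face. Assume that every vertex other than $g$ has degree at most 6, and that every neighbour of $g$ has degree at most 5. Let $x_1\dots x_m$ be the outer cycle of $G-g$, taken counterclockwise, with indices modulo $m$.

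Following [1], a set $U\subseteq V(G)\setminus\{g\}$ is *hamiltonian* if it induces a tree and meets every face of $G$. It is *compatible* if
$$x_i\notin U\ \text{ and }\ d_G(x_i)\le 4\quad\Longrightarrow\quad x_{i+2}\in U .$$

Let $P$ be the plane graph with counterclockwise outer cycle $c_1m_1c_2m_2c_3m_3$ and inner triangle $a_1a_2a_3$, where $a_i$ is joined to $m_{i-1},c_i,m_i$ (indices modulo 3). Let $Q$ be $P$ with one more vertex, joined to $a_1,a_2,a_3$. In [1] these graphs are called $P-g$ and $Q-g$.

**Theorem 1** (Florek [1, Theorem 3.2 and Introduction]). *The graph $G$ has a hamiltonian set, and its dual has a Hamiltonian cycle. Moreover, $G$ has a compatible hamiltonian set if and only if $G-g$ is neither $P$ nor $Q$.*

The duals of these graphs $G$ are exactly the cubic graphs described in the abstract.

**Previous work.** Barnette and Goodey conjectured that cubic 3-connected plane graphs with all faces of size at most six are Hamiltonian. Goodey [2, 3] settled the cases with face sizes in $\{4,6\}$ and in $\{3,6\}$. Kardoš [4] proved the whole conjecture with computer assistance. A proof of Barnette's bipartite conjecture has recently appeared [5, 6]. These results do not cover Theorem 1, which allows an arbitrarily large face together with odd faces.

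To my knowledge, Florek's is the only previous proof of Theorem 1. The published paper has 46 pages. The arXiv version uses 28 figures, more than forty replacement patterns, and enumerations of families of 36 and 64 graphs.

**What is new.** The contribution is a simpler proof. Its main tool is Lemma 4, which colours the outermost layer by a single rule and reduces the problem to giving each component of a forest exactly one "exit". The induction step then becomes a table of seven short words. The longest base case of [1] becomes a table of nine words. Beyond the lemmas proved here, we use only elementary facts about plane graphs.

Several ideas are retained from [1]: removing two layers at a time, using compatibility as the induction hypothesis, classifying the innermost layer, and colouring long strips with period five. The formulation by induced trees goes back to Stein [7]. The simplest case of our layer rule also appears in Kardoš's treatment of $(p,0)$-nanotubes [4].

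## 2. Discs and good colourings

We begin with the standard duality.

**Lemma 2.** *If a vertex set $T$ of a plane triangulation induces a tree and meets every face, then so does its complement $U$, and the dual graph is Hamiltonian.*

*Proof.* The set $U$ meets every face because $T$ contains no triangle. A cycle on $U$ would have a face, and hence a vertex of $T$, on each side. Since $T$ is connected, $U$ induces a forest.

Let $N$ be the number of vertices. Each of the $2N-4$ faces has exactly one edge with both ends in the same set, so there are $N-2$ such edges. Of these, $|T|-1$ lie in $T$. The other $|U|-1$ lie in $U$, so $U$ induces a tree. The edges between $T$ and $U$ form a minimal edge cut meeting every face, and their duals form a Hamiltonian cycle. ∎

A *disc* is a simple plane graph $D$ such that:

- the outer face is bounded by a cycle $\partial D$, and all inner faces are triangles;
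- boundary vertices have degree at most 4, and interior vertices have degree at most 6.

The discs are exactly the graphs $G-g$ of Theorem 1. A boundary vertex of degree 4 is *flat*. We write $x^+$ and $x^-$ for the counterclockwise successor and predecessor of a boundary vertex $x$. A "face" of a disc means an inner face.

A red/blue colouring of the vertices of $D$ is *good* if no face is entirely red, and the blue vertices induce a forest in which each component contains exactly one boundary vertex. Equivalently, the blue vertices together with $g$ induce a tree meeting every face of $G$.

By Lemma 2, the hamiltonian sets are exactly the red sets of good colourings. In particular, a good colouring has no red cycle. Compatibility now reads: *$x^{++}$ is red whenever $x$ is a blue boundary vertex that is not flat.*

Two kinds of disc have no interior vertices.

- The *strip* $S_n$, for $n\ge3$, has vertices $1,\dots,n$, with $i$ and $j$ adjacent when $1\le|i-j|\le2$. Its boundary passes through the odd vertices in increasing order and the even vertices in decreasing order, or the reverse.
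- The disc $J$ is a triangle $abc$ with three further vertices $a',b',c'$, joined to the ends of $bc,ca,ab$ respectively.

For a disc $D$, put $D'=D-V(\partial D)$. If $D'$ is a disc, put $D''=(D')'$.

**Lemma 3.** *A disc without interior vertices is a strip or $J$. Every other disc $D$ has the following structure.*

1. *It consists of a disc with chordless boundary cycle $C$, together with zero or more **ears**. Each vertex of $C$ has either one neighbour in $D'$ (a **corner**) or two (a **joint**). An ear is a vertex of degree 2 outside $C$, joined to two consecutive corners. Different ears have no common neighbour.*
2. *The graph $D'$ is a disc or a path, possibly with one vertex.*
3. *If $D'$ is a disc, the neighbours on $C$ of each $y\in\partial D'$ form a path $F(y)$, the **fan** of $y$. Its ends are two distinct joints, and its other vertices are corners. The cycle $C$ is the concatenation of the fans, the last vertex of $F(y)$ being the first of $F(y^+)$.*
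4. *If $D'$ is a path and no interior vertex of $D$ has degree 3, there are two nonadjacent corners.*

*Proof.* Suppose that $\partial D$ has a chord $xy$. It cuts $D$ into two parts, and since $d(x)\le4$, the vertex $x$ has degree 2 in one part $H$. Choose $x,y,H$ with $H$ minimal, and let $xyz$ be the face of $H$ on $xy$. Then $xz$ is a boundary edge. If $yz$ were a chord, $y$ would have degree 2 in the smaller part $H-x$. Thus $yz$ is a boundary edge and $d(z)=2$. Deleting $z$ leaves a disc with the same interior vertices.

Consequently, $D$ arises from a disc with chordless boundary $C$ by repeatedly attaching a new vertex to a boundary edge whose ends have degree at most 3. If there are no interior vertices, we start from $S_3$. An attachment to $S_n$ gives $S_{n+1}$ or, when $n=5$, possibly $J$. No attachment to $J$ is possible. This proves the first assertion.

Now suppose there are interior vertices. As $C$ is chordless, the face inside $C$ on any edge of $C$ has its third vertex in $D'$. Hence every vertex of $C$ is a corner or a joint. An attachment is possible only at two corners, and it makes both flat. This gives (1).

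Consecutive vertices of $C$ have a common neighbour in $D'$, and the two interior neighbours of a joint are adjacent. Hence $D'$ is connected. Its bounded faces are faces of $D$. If it has one vertex, (2) and (4) are immediate, so suppose it has more.

Walk around the outer face of $D'$. On the outer side of each step is a triangle whose third vertex is a joint. Different steps give different joints, since a joint lies in only one face with two interior vertices. At each visit to a vertex $y$, its neighbours between the incoming and outgoing edges form a path on $C$ from one joint to the next, through corners. These paths make up $C$, which gives (3).

Each visit to $y$ accounts for at least two neighbours on $C$. A cut vertex of $D'$ is visited at least twice, so it has degree 2 in $D'$ and lies on no cycle. Thus $D'$ is a path or is 2-connected. In the latter case its boundary degrees are at most $6-2=4$, so it is a disc. This gives (2).

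Under the hypothesis of (4), each end of the path has at least three neighbours on $C$, including a corner. Corners belonging to different ends are nonadjacent. ∎

When $D'$ is a disc, let $t(y)$ be the number of vertices of $F(y)$. Then
$$2\le t(y)\le 6-d_{D'}(y)\le4 .$$
In particular, **$t(y)=2$ whenever $y$ is flat in $D'$**. A fan can carry an ear only if $t(y)=4$, and only on its middle edge. Joints and neighbours of ears are flat.

The faces of $D$ outside $D'$ are of three kinds: a vertex $y$ with an edge of $F(y)$; an edge $yy^+$ with the joint common to their fans; and an ear with its two neighbours.

## 3. Colouring the outer layer

Suppose that $D'$ is a disc whose vertices have been coloured red and blue. A *run* is a maximal red segment of $\partial D'$. We use two kinds of run.

- A *gate* is a run consisting of one vertex with $t=2$.
- A *neutral run* consists of one vertex with $t=3$, or of two vertices both with $t=2$.

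The neighbours on $C$ of a gate form a path with two vertices. Those of a neutral run form a path with three vertices.

We may also *mark* some blue vertices $y\in\partial D'$ with $t(y)\ge3$. No vertex is marked unless we say so. An *exit* is a marked vertex or the successor of a gate.

**Lemma 4.** *Suppose that:*

- **(a)** *no face of $D'$ is red, and its blue vertices induce a forest;*
- **(b)** *every run is a gate or is neutral;*
- **(c)** *every blue component of $D'$ contains exactly one exit;*
- **(d)** *every marked vertex has a blue successor, and no marked vertex immediately follows a one-vertex run.*

*Then $D$ has a compatible good colouring.*

*Proof.* Let $S\subseteq V(C)$ consist of the second neighbour on $C$ of each run, and the last corner in the fan of each marked vertex. Colour $S$ blue, together with all ears having no neighbour in $S$. Colour the rest of $\partial D$ red.

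No face is red. Indeed, every edge in the fan of a red vertex meets $S$, the common joint of two consecutive red vertices lies in $S$, and every ear face has a blue vertex.

The fan of a red vertex contains exactly one vertex of $S$. By (d), so does the fan of a marked vertex. For the remaining fans we have:

> (†) In the fan of an unmarked blue vertex, only the first vertex can belong to $S$.

Thus $S$ is independent, and the blue ears are isolated in the blue subgraph.

The vertex of $S$ chosen for a neutral run has no blue neighbour. The vertex chosen for a gate or a marked vertex has exactly one, namely the corresponding exit. By (c), each blue tree of $D'$ acquires exactly one leaf on $\partial D$, and all other blue boundary vertices are isolated. So the colouring is good.

For compatibility, let $x\in\partial D$ be blue and not flat.

If $x$ is a corner, it is the last corner of $F(y)$, where $y$ is marked or is a one-vertex run. By (c) and (d), $y^+$ is blue and unmarked. The vertex $x^{++}$ is the second vertex of $F(y^+)$, so it is red by (†).

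If $x$ is an ear on $F(y)$, then $t(y)=4$, so $y$ is blue. It is unmarked because $x$ has no neighbour in $S$. The vertex $x^{++}$ is the last vertex of $F(y)$, and again it is red by (†). ∎

The following variant is needed only for strips.

**Lemma 5.** *Suppose that no face of $D'$ is red and that its blue vertices induce a tree. Suppose that one run is a single vertex $y$ with $t(y)=4$, and all other runs are neutral with two vertices. If $F(y)$ carries an ear, or $F(y^-)$ carries none, then $D$ has a compatible good colouring.*

*Proof.* Write $F(y)=u_1u_2u_3u_4$. Use the construction of Lemma 4, except that $y$ contributes $u_2,u_4$ to $S$ if its fan carries an ear, and $u_1,u_3$ otherwise.

As before, $S$ is independent and no face is red. Exactly one edge joins $S$ to the blue tree of $D'$, namely $u_4y^+$ or $u_1y^-$. So the colouring is good.

Statement (†) still holds, except for $F(y^-)$ in the second case, when that fan carries no ear. Blue ears occur only on fans of blue vertices, so their second successors are red. The only possible non-flat vertex of $S$ is $u_3$. Its second successor is the second vertex of $F(y^+)$, which is red by (†) because $y^+\ne y^-$. ∎

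## 4. Adding two layers

Suppose that both $D'$ and $D''$ are discs. We apply the notation of Lemma 3 to $D'$ as well. Thus $t$ always counts neighbours in the next layer outwards.

**Lemma 6.** *Suppose that $D''$ has a good colouring such that*
$$v^{++}\text{ is red for every blue }v\in\partial D''\text{ with }t(v)\ge3. \tag{$*$}$$
*Then $D$ has a compatible good colouring.*

Every compatible good colouring of $D''$ satisfies $(*)$, since flat vertices have $t=2$.

*Proof.* The *arc* of $v\in\partial D''$ is its fan with the ear, if any, inserted. It is a segment of $\partial D'$. Call $v$ *tight* if its fan is $pabq$ with $t(a)=t(b)=2$. This holds whenever the fan carries an ear.

If $D''$ is a triangle, any choice of a single blue vertex is good and satisfies $(*)$. In that case we choose the blue vertex to be non-tight if possible.

**The colouring of $\partial D'$.** No two blue vertices of $\partial D''$ are adjacent, so their arcs are disjoint. Colour the arc of each blue $v$ by the following table, where $p,q$ are joints, $a,b$ are corners, and $e$ is an ear. An *island* is a neutral run whose predecessor and successor are both adjacent to $v$.

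| Row | Arc | Condition | Colours | Runs |
|---|---|---|---|---|
| 1 | $pq$ | | RB | gate $p$ |
| 2 | $paq$ | | RBR | gates $p$ and $q$ |
| 3 | $pabq$ | $t(b)=3$ | RBRB | gate $p$, island $b$ |
| 4 | $pabq$ | $t(a)=3,\ t(b)=2$ | BRBR | island $a$, gate $q$ |
| 5 | $pabq$ | $t(a)=t(b)=2$ | BRRB | island $ab$ |
| 6 | $paebq$ | $t(e)=2$ | RBRRB | gate $p$, island $eb$ |
| 7 | $paebq$ | $t(e)\ge3$ | RRBBR, with $e$ marked | neutral run $pa$, gate $q$ |

Now let $v\in\partial D''$ be red. The first vertex of its arc has been coloured red only if $v^-$ is blue with $t(v^-)\ge3$. The last has been coloured red only if $v^+$ is blue. By $(*)$, these cannot both happen. If $v$ is tight, with fan $pabq$, colour $b$ red when $p$ is red, and colour $a$ red otherwise.

Colour all remaining vertices of $\partial D'$ blue. We verify the conditions of Lemma 4.

**Runs and faces.** The arc of a red vertex contains no two adjacent red vertices. Hence the runs are exactly those in the table, together with one gate for each red tight vertex. This gives (b), and row 7 gives (d).

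The same observation shows that no face on an edge of a fan is red together with the vertex of that fan. The common joint of two consecutive red vertices of $\partial D''$ is blue. Every ear face of $D'$ has a blue vertex, by construction. Thus no face of $D'$ is red.

Note also that every chord of $\partial D'$ is an edge $ab$ under an ear, and has a red end.

**Some run is not an island.** Otherwise every blue vertex of $\partial D''$ uses row 5, and no red one is tight. Our initial choice excludes this when $D''$ is a triangle.

In any other case, every blue $v\in\partial D''$ has $t(v)=4$ and so has degree 2 in $D''$. Thus $v^-v^+$ is a chord of $\partial D''$. By $(*)$, the three distinct vertices $v^-,v^+,v^{++}$ are red. Bypassing all blue boundary vertices along these chords gives a red cycle in $D''$, which is impossible.

**Blue components.** Delete from $\partial D'$ the runs that are not islands. What remains is a collection of paths, each consisting of blue segments separated by islands.

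Each blue tree of $D''$ has just one vertex $v$ on $\partial D''$. By the table, the blue neighbours of $v$ on $\partial D'$ are either a single vertex or the two vertices flanking an island. Each island is bypassed in this way exactly once, and no chord of $\partial D'$ has two blue ends.

Hence the blue components of $D'$ are trees, one for each of these paths. The only exit in such a tree is the first vertex of its path, which follows a gate or is the marked vertex of row 7. This gives (a) and (c), and Lemma 4 applies. ∎

## 5. One layer around a strip

**Lemma 7.** *If $D'=S_n$ and $D\ne P$, then $D$ has a compatible good colouring.*

*Proof.* Write $t_i=t(i)$. We have $t_i=2$ for $3\le i\le n-2$, and $t_2,t_{n-1}\le3$ when $n\ge4$.

If $n=3$, then $D\ne P$ means that some $t_i\ne3$. Number the vertices so that $t_1\ne3$, choosing for vertex 1 a vertex whose fan carries an ear if there is one.

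For every $n$, after reversing the numbering if necessary, some row of the next table applies. Colour $1,\dots,n$ by the word in that row, where $X=(\mathrm{RBRBB})^j$ and $j\ge0$ is chosen to give length $n$.

| $n \bmod 5$ | Condition | Word | Gates | One-vertex neutral runs |
|---|---|---|---|---|
| 0 | | BBRBB $X$ | $3$ | |
| 1 | | BBRRBB $X$ | $3,4$ | |
| 2 | $t_2=3$ | BRBBRBB $X$ | $5$ | $2$ |
| 2 | $t_1=3$ | RBBRRBB $X$ | $4,5$ | $1$ |
| 2 | $t_1\ne3,\ t_{n-1}=2$ | RBB $X$ RBRB | $1^\star$ | |
| 3 | $t_1\ne3$ | RBB $X$ | $1^\star$ | |
| 3 | $t_1=t_n=3,\ n\ge8$ | RBBRRBB $X$ R | $4,5$ | $1,n$ |
| 4 | $t_2=2$ | BRBB $X$ | $2$ | |
| 4 | $t_2=t_{n-1}=3$ | BRBB $X$, with $n-1$ marked | | $2$ |

A star means that vertex 1 is a gate when $t_1=2$; the case $t_1=4$ is treated at the end. The unlisted red vertices come in pairs $\{i,i+2\}$ from occurrences of RBR. Each such pair is a neutral run.

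No word contains RRR or BBB. Hence no face is red, and the blue vertices induce one path, or two paths if the word contains RR.

In the first situation the table gives exactly one exit. In the second, the two letters RR are gates of opposite parity. The boundary traverses the odd and even vertices in opposite directions, so the successors of these gates lie in different blue paths.

In the last row, both boundary neighbours $n$ and $n-3$ of the marked vertex are blue. Thus all the conditions of Lemma 4 hold.

Finally, if $t_1=4$ in a starred row, apply Lemma 5 with $y=1$. For $n=3$, its ear condition holds by our choice of numbering. For $n>3$, it holds because $t_2,t_3\le3$. ∎

## 6. Proof of Theorem 1

### The two exceptions

In $P$ and $Q$, colour $a_2,a_3,c_1,c_2$ blue and all other vertices red. This colouring is good.

To see that no good colouring of either graph is compatible, note that one or two of the $a_i$ must be red.

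If, say, $a_1,a_2$ are red, then $m_1$ is blue. So $c_1,c_2$ are red, and $m_2,m_3$ are blue. These two boundary vertices lie in the blue component of $a_3$, which is impossible.

We may therefore assume that only $a_1$ is red. Then $c_1$ is blue, since otherwise $m_1,m_3$ would be blue and in the same component. Thus $m_1,m_3$ are red. So is $m_2$, since there is no blue triangle. The blue component of $a_2a_3$ must therefore contain $c_2$ or $c_3$. Of any two of the non-flat vertices $c_i$, one is the second successor of the other, so compatibility fails.

### The induction

We prove by induction on the number of vertices that every disc $D\ne P,Q$ has a compatible good colouring.

**An interior vertex of degree 3.** Suppose that $v$ is such a vertex. The face of $D-v$ containing $v$ has no flat boundary vertex and no vertex of degree 6. The only such face in $P$ or $Q$ is $a_1a_2a_3$ in $P$. Since $D\ne Q$, the disc $D-v$ is not exceptional, and it has a compatible good colouring.

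The vertex $v$ has one or two blue neighbours. Colour it blue in the first case and red in the second. The result is good and compatible. So we may assume that no interior vertex has degree 3. By Lemma 3, five cases remain.

**Case 1: $D$ has no interior vertex.** If $D=J$, colour only $c$ and $c'$ blue. They meet every face and are opposite on the boundary hexagon.

If $D=S_n$, colour blue a residue class modulo 3 containing neither $1$ nor $n$. It is independent and meets every face. The colouring is compatible because the labels of $x$ and $x^{++}$ differ by at most 4, and differ by 3 only if one of them is $1$ or $n$.

**Case 2: $D'$ is a path.** By Lemma 3(4) there is a corner $s$. If there are ears, choose $s$ to be the successor of an ear. Colour blue the path $D'$, the vertex $s$, and all ears not adjacent to $s$. Colour the rest red. This colouring is good.

If there are no ears, $s$ is the only blue boundary vertex. Otherwise $s$ is flat, and the second successor of an ear is neither an ear nor $s$. In both cases the colouring is compatible.

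**Case 3: $D'$ is a strip or $J$.** Lemma 7 covers strips. In $J$, colour only $a$ and $b$ red. Both are gates. Their successors lie one in each of the blue paths $\{c'\}$ and $a'cb'$, so Lemma 4 applies.

**Case 4: $D''$ is a path.** Colour $D''$ red. Colour $\partial D'$ blue, with the following exceptions.

- If $D'$ has ears, colour the predecessor of each ear red.
- If $D'$ has no ear but has a corner $z$ with $t(z)=2$, colour one such $z$ red.
- Otherwise all corners of $D'$ have $t=3$. By Lemma 3(4), choose two nonadjacent corners. Colour one red and mark the other.

The red vertices of $\partial D'$ are pairwise nonadjacent corners. Every face of $D'$ contains a joint or two boundary vertices, so no face is red. Every chord of $\partial D'$ has a red end, so the blue components are paths along $\partial D'$.

In the first two situations, each of these paths follows a gate. In the third, there is one neutral run and one blue path, whose only exit is the marked vertex. Lemma 4 applies.

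**Case 5: $D''$ is a disc.** It is not $Q$, which has an interior vertex of degree 3. If $D''\ne P$, apply the induction hypothesis and Lemma 6.

Suppose that $D''=P$. We use its good colouring with blue vertices $a_2,a_3,c_1,c_2$, and we are free to rotate the labels first. If some $t(c_i)=2$, arrange that $i=1$. Then $(*)$ holds, and Lemma 6 applies.

Otherwise each $c_i$ has a fan $p_iz_iq_i$, and
$$\partial D'=p_1z_1q_1\,p_2z_2q_2\,p_3z_3q_3 .$$

- If some $t(z_i)=3$, arrange that $i=1$. On $\partial D'$, colour only $z_1,p_2,q_2$ red. Then $z_1$ is neutral and $p_2,q_2$ are gates. The blue components are the paths $z_2c_2a_2a_3$ and $p_3z_3q_3p_1c_1q_1$, with exits $z_2$ and $p_3$.
- If all $t(z_i)=2$, colour only $p_1,z_1,z_2$ red on $\partial D'$. Then $p_1z_1$ is neutral and $z_2$ is a gate. The blue subgraph is the path $c_1q_1p_2c_2q_2p_3z_3q_3$ with the branch $c_2a_2a_3$. Its only exit is $q_2$.

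In both colourings, every red vertex of $\partial D'$ lies in the fan of $c_1$ or $c_2$, and the fan of each red vertex of $\partial D''$ contains at most one red vertex. So no face of $D'$ is red, and Lemma 4 applies.

This completes the induction. Every disc has a good colouring, and every disc other than $P$ and $Q$ has a compatible one. Theorem 1 follows by Lemma 2. ∎
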